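\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\p{\partial}
\def\e{\varepsilon}

\begin{document}
\title{Algebraic quadrature domains near a ball\\ in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko and Lundberg found quadrature domains in $\RR^4$ whose boundaries
are not algebraic. In odd dimensions we prove a rigidity theorem, with no
assumption of symmetry or genericity: a starlike quadrature domain for
positive point masses, algebraic of degree at most $D$, must be a ball if
its nodes are close enough together. How close depends only on $D$, the
dimension and the volume. In $\RR^3$ there is a similar theorem for one node
carrying derivatives. We also show that, in odd dimensions, Laplacian growth
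of quadrature domains from any finite set of point sources is algebraic at
only countably many large times, unless it consists of concentric balls.
The proofs use periods of the Schwarz potential on the complex null cone.
\end{abstract}

\section{Introduction}

Let $B$ be the unit ball of $\RR^n$. We call a bounded domain
$\Omega\subset\RR^n$ a \emph{quadrature domain} if every integrable
harmonic function $f$ in $\Omega$ satisfies
\begin{equation}\label{QF}
 \frac1{|B|}\int_\Omega f\,dV=\mu(f):=\sum_{i=1}^N \big(H_i(\p)f\big)(a_i).
\end{equation}
Here the \emph{nodes} $a_i$ are distinct points of $\Omega$, and the $H_i$
are nonzero real polynomials, which may be taken harmonic. Any functional
$\mu$ of this form will be called a \emph{datum}. When all $H_i$ are
constants, it consists of point masses. The \emph{degree} of $\Omega$ is the
least degree of a nonzero polynomial vanishing on $\p\Omega$. If there is no
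such polynomial, the degree is infinite and $\Omega$ is
\emph{non-algebraic}.

Every planar quadrature domain is algebraic \cite{AS}, and its degree is
bounded in terms of the number and orders of the nodes \cite{Gust}.
H.~S.~Shapiro asked whether algebraicity persists for $n\ge3$. L.~Karp
\cite{Karp} obtained algebraic examples in $\RR^4$ by rotating lima\c cons.
E.~Lundberg \cite{Lund} conjectured that non-algebraic examples exist for
every $n\ge3$, and A.~Eremenko and Lundberg \cite{EL} proved this for $n=4$,
with an explicit domain whose datum is a point mass and a dipole. Karp and
Lundberg \cite{KL} later found the domain in $\RR^4$ for two equal masses.
These constructions reduce an axially symmetric problem to function theory in
the plane. The concluding remarks of \cite{EL} suggest that quadrature domains
are almost never algebraic when $n\ge3$, and that this may account for the
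scarcity of exact solutions of Laplacian growth.

An example, or a statement about almost all data, leaves room for whole
families of algebraic quadrature domains, such as Karp's. In odd dimensions
we expect that there is only one.

\begin{conj}\label{conj}
For odd $n\ge3$, balls are the only algebraic quadrature domains in $\RR^n$.
\end{conj}

We do not prove the conjecture in full. Our main result,
Theorem~\ref{main}, establishes it near the ball, for each bound on the
degree, in two classes. The first consists of positive point masses, of any
number, relative size and arrangement, in every odd dimension. The second
consists of data with one node and derivatives of bounded order, in $\RR^3$.
No data are excepted, but the neighborhood of the ball depends on the degree.
Karp's domains show that the second statement is false in $\RR^4$.

Section~\ref{sec:SP} contains preliminaries on the Schwarz potential, and
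Section~\ref{sec:main} the main theorem. In Section~\ref{sec:LG} we treat
Laplacian growth, starting from an arbitrary datum.

\section{The Schwarz Potential}\label{sec:SP}

From now on $n\ge3$ is odd. We write
$$\nu=n/2,\qquad E=\sum y_i\p_{y_i},\qquad q(y)=y\cdot y=\sum y_i^2,$$
and $(a)_k=a(a+1)\cdots(a+k-1)$. By \emph{the cone} we mean
$\{y\in\CC^n:q(y)=0\}$. Each polynomial is congruent modulo $q$ to exactly
one harmonic polynomial, and
\begin{equation}\label{comm}
 \Delta(q^mF)=4m\,q^{m-1}(E+\nu+m-1)F+q^m\Delta F.
\end{equation}

Let $S$ be the unit sphere, with probability measure $d\theta$. A domain is
\emph{starlike} if it has the form $\{r\theta:0\le r<R(\theta)\}$, with $R$
positive and in $C^{2,1/2}(S)$. Such a domain satisfies (\ref{QF}) exactly
when it contains the nodes and there is a harmonic function $h$ in $\Omega$
for which
\begin{equation}\label{u}
 u=|x|^2+Q+h,\qquad Q(x)=\frac{\mu_a\big(|x-a|^{2-n}\big)}{\nu-1},
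\end{equation}
vanishes on $\p\Omega$ together with its gradient \cite{Shapiro}. The
subscript shows the variable on which $\mu$ acts. The function $-(Q+h)/2$ is
the \emph{Schwarz potential} of Khavinson and Shapiro. By \cite{KN},
$\p\Omega$ is then real analytic. Hence a polynomial vanishing on an open
piece of $\p\Omega$ vanishes on all of it.

We record the datum in two generating functions,
$$\Psi(y)=\frac{\mu_a\big((1-2a\cdot y+|a|^2q(y))^{1-\nu}\big)}{\nu-1},
\qquad \Phi=(E+\nu-1)\Psi .$$
Thus $Q(x)=|x|^{2-n}\Psi(x/|x|^2)$. On the cone,
$\Phi(y)=\mu_a((1-2a\cdot y)^{-\nu})$. So a term $(H(\p)f)(a)$, with $H$
homogeneous of degree $M$, contributes
\begin{equation}\label{term}
 2^M(\nu)_M\,H(y)\,(1-2a\cdot y)^{-\nu-M}.
\end{equation}

By Novikov's theorem \cite{Nov}, two domains starlike about the origin with
the same exterior potential coincide. So a datum has at most one starlike
quadrature domain. The next lemma is a form of the classical local
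solvability of the inverse potential problem (see \cite[Section 3]{EL} for
its history). In an \emph{analytic family} of data, the nodes and
coefficients depend real analytically on a parameter $p\in\RR^k$. Nodes may
collide and coefficients may vanish.

\begin{lem}\label{IFT}
Let $\mu_p$ be an analytic family. Suppose that $\mu_{p_0}$ has a starlike
quadrature domain containing all the points $a_i(p_0)$. Then so does $\mu_p$
for $p$ near $p_0$, and $p\mapsto R_p\in C^{2,1/2}(S)$ is analytic.
\end{lem}

\begin{proof}
Harmonic polynomials are dense among the integrable harmonic functions on a
starlike domain, by dilation and Runge's theorem. So, by the divergence
theorem, (\ref{QF}) is equivalent to
\begin{equation}\label{mom}
 n\int_S f(R\theta)R^n\,d\theta=\mu\big((E+n)f\big)
\end{equation}
for all harmonic polynomials $f$. Write the right side as
$\int f(R\theta)\beta(R,p)\,d\theta$, by balayage onto the boundary. The
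density $\beta$ is found by solving a Dirichlet problem with analytic data and
taking a normal derivative. Pull this problem back to the fixed domain by a
diffeomorphism depending affinely on $R$. Schauder theory then shows that
$\beta$ is analytic in $(R,p)$, with values in $C^{1,1/2}(S)$.

We must solve $\mathcal F:=nR^n-\beta=0$. The difference of the two sides of
(\ref{mom}) is $\int f(R\theta)\mathcal F\,d\theta$. Differentiating it at the
given solution, we get $D_R\mathcal F[\psi]=nT^t(R^{n-1}\psi)$. Here $T$
sends the boundary values of a harmonic function $f$ to those of $(E+n)f$, and
$T^t$ is its transpose. The radial field points strictly outward, so $T$ is
an elliptic pseudodifferential operator of order one. It is bijective on
smooth functions, because this oblique derivative problem is uniquely solvable
\cite[Theorem 6.31]{GT}. Hence $T^t:C^{2,1/2}\to C^{1,1/2}$ is an
isomorphism, and the implicit function theorem applies.
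\end{proof}

In such a family, the domain has degree at most $D$ exactly when the Gram
determinant
\begin{equation}\label{gram}
 G_D(p)=\det\Big(\int_S (R_p(\theta)\theta)^{\alpha+\alpha'}d\theta
 \Big)_{|\alpha|,|\alpha'|\le D}
\end{equation}
vanishes. This is an analytic function of $p$.

\begin{lem}\label{nodes}
The number of nodes of a starlike quadrature domain of degree at most $D$ is
bounded in terms of $n$ and $D$.
\end{lem}

\begin{proof}
Let $P\ne0$ have degree at most $D$ and vanish on $\p\Omega$. Outside
$\overline\Omega$, the function $Q(x)$ is a constant multiple of
$\int_{\p\Omega}|y-x|^{2-n}(y-x)\cdot\mathbf n\,dS_y$. This is the integral of
a regular $(n-1)$-form over a cycle in the complex variety
$$X_{P,x}=\{(y,r):P(y)=0,\ r^2=q(y-x)\ne0\}.$$
A morphism of complex algebraic varieties is a locally trivial topological
fibration over a dense Zariski open set \cite[Corollaire 5.1]{Ver}. So the
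space of pairs $(P,x)$ splits into finitely many locally closed subvarieties,
over each of which the $X_{P,x}$ form such a fibration. For every $P$ there is
therefore a hypersurface $Z\subset\CC^n$, of degree bounded in terms of $n$ and
$D$, such that the cycle, and with it $Q$, can be continued along every path
avoiding $Z$. Every branch of $Q$ is unbounded near the generic points of
$\{q(x-a_i)=0\}$. Hence all these quadrics lie in $Z$.
\end{proof}

\section{Rigidity of the ball among algebraic quadrature domains}
\label{sec:main}

We normalize the volume by $\mu(1)=1$, that is, $|\Omega|=|B|$.

\begin{thm}\label{main}
Let $\Omega\subset\RR^n$ be a starlike quadrature domain of degree at most $D$,
with $|\Omega|=|B|$.

{\rm(a)} Let $n\ge3$ be odd. There is $\delta=\delta(n,D)>0$ such that, if the
datum consists of positive point masses in $\{|x|<\delta\}$, then it is a single
mass and $\Omega$ is a ball.

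{\rm(b)} Let $n=3$. There is $\delta=\delta(M,D)>0$ such that, if
$$\mu(f)=f(0)+\sum_{1\le|\alpha|\le M}c_\alpha\,\p^\alpha f(0),
\qquad |c_\alpha|<\delta,$$
then $\Omega=B$.
\end{thm}

We derive this from a statement about one-parameter families. For a datum
$\mu$, let $\mu^\hbar(f)=\mu(f(\hbar\,\cdot))$ be its contraction by the factor
$\hbar$. Consider an analytic family
$$\mu(\e)=\mu_0+\e\mu_1+\e^2\mu_2+\cdots,\qquad \mu_0(1)=1.$$
Its Taylor coefficients $\mu_k$ are data with nodes among the points $a_i(0)$.
Put $\hbar=\e^\gamma$, where $\gamma$ is a positive integer. At $\e=0$ we have
$\mu(\e)^\hbar=\delta_0$. So for small $\e$, Lemma~\ref{IFT} gives a starlike
quadrature domain $\Omega(\e)$ for $\mu(\e)^\hbar$.

\begin{thm}\label{arcs}
The degree of $\Omega(\e)$ tends to infinity as $\e\to0$, $\e\ne0$, in each of
the following cases:
\begin{itemize}
\item[\rm(i)] $\mu_0$ consists of two or more point masses, of any signs;
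\item[\rm(ii)] $\mu_0=\delta_0$, and some $\mu_k$ has a node $b\ne0$;
\item[\rm(iii)] $\mu_0(f)=f(0)+(H(\p)f)(0)$, with $H\ne0$ harmonic and
homogeneous of positive degree;
\item[\rm(iv)] $n=3$, the origin is the only node of $\mu_0$, and
$\mu_0\ne\delta_0$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We use the curve selection lemma: every point in the closure of a semianalytic
set is the endpoint of an analytic arc lying in that set \cite{Loj}.

(a) Suppose that there are counterexamples with $\delta\to0$. By
Lemma~\ref{nodes}, we may assume that all have the same number $N\ge2$ of nodes.
We may also assume that the masses $m_i$ converge, with $\lim m_1>0$. By
Lemma~\ref{IFT} the domains tend to $B$ in $C^2$, so they stay starlike when we
translate $a_1$ to the origin. Curve selection gives an analytic arc
$(m_i(\e),a_i(\e))$ with $a_i(0)=0$, $a_1\equiv0$ and $m_1(0)>0$. For $\e>0$ its
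masses are positive with sum one, its nodes are distinct, and $G_D=0$.

Let $\gamma$ be the least order of vanishing of the $a_i$, and put
$$b_i(\e)=a_i(\e)/\e^\gamma,\qquad \mu(\e)=\sum m_i(\e)\delta_{b_i(\e)}.$$
Some $b=b_i(0)$ is nonzero. If $\mu_0\ne\delta_0$, we are in case (i).
Otherwise, the total mass of the nodes tending to $b$ is $c\e^k+\cdots$ with
$c>0$. By positivity each of these masses is $O(\e^k)$, so $\mu_k$ has the mass
$c$ at $b$. This is case (ii). Both cases contradict $G_D=0$.

(b) Write $\mu(f)=f(0)+\sum_{k=1}^M(H_k(\p)f)(0)$, with $H_k$ harmonic and
homogeneous of degree $k$. If the statement fails, curve selection gives an arc
$H_k(\e)$ on which $G_D=0$. The $H_k$ vanish at $\e=0$, but not all
identically. After replacing $\e$ by $\e^{M!}$, the number
$\gamma=\min_k(\operatorname{ord}_\e H_k)/k$ is a positive integer. The family
$\mu(\e)$ with coefficients $\e^{-\gamma k}H_k(\e)$ falls under case (iv), a
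contradiction.
\end{proof}

The proof of Theorem~\ref{arcs} looks at the complexified boundary at distance
about $1/\hbar$ from the origin. After rescaling, this part of the boundary is
close to the cone. We use the coordinates
$(\tau,\sigma,q)\in\CC^*\times\CC^{n-2}\times\CC$ given by
$$y=\tau\xi(\sigma)+\frac q\tau\Big(0,\frac12,-\frac i2\Big),\qquad
\xi(\sigma)=\Big(\sigma,\frac{1-\sigma\cdot\sigma}2,
\frac{i(1+\sigma\cdot\sigma)}2\Big).$$
Here $q=q(y)$ and $\tau=y_{n-1}-iy_n$. On functions of $(\tau,\sigma)$ alone,
$E=\tau\p_\tau$ and $\Delta=\tau^{-2}\Delta_\sigma$. By (\ref{comm}), a series
$\sum q^mF_m(\tau,\sigma)$ is harmonic exactly when
\begin{equation}\label{transport}
 4(m+1)(\tau\p_\tau+\nu+m)F_{m+1}=-\tau^{-2}\Delta_\sigma F_m,\qquad m\ge0.
\end{equation}

For an integer $j\ge1$ we always write
$$\lambda=j+1-\nu.$$
Since $n$ is odd, $\lambda\in\frac12+\mathbb Z$. If $F$ is holomorphic and
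homogeneous of degree $\lambda$ near a point of the cone, then
\begin{equation}\label{GJMS}
 \Delta^jF=\t\tau^{\lambda-2j}\Delta_\sigma^j\big(F(\xi(\sigma))\big)
 \quad\text{on the cone.}
\end{equation}
Indeed, this is clear when $F$ is independent of $q$. For $F=qW$, iteration of
(\ref{comm}) gives $\Delta^jF=q\Delta^jW+4j(E+\nu+j-1)\Delta^{j-1}W$, and the
last term vanishes by homogeneity. Formula (\ref{GJMS}) is the flat case of the
construction of conformally invariant operators by Graham, Jenne, Mason and
Sparling \cite{GJMS}.

\begin{proof}[Proof of Theorem \ref{arcs}]
Suppose that the degree is at most $D$ along a sequence $\e\to0$. Then $G_D$
vanishes identically, and the Gram matrix has a nonzero null vector analytic in
$\e$. This is a nonzero polynomial $P(x;\e)$ in $x$, with analytic coefficients,
such that
\begin{equation}\label{P}
 P(R(\theta,\e)\theta;\e)=0.
\end{equation}

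Let $\Psi=\sum\e^k\Psi_k$ and $\Phi=\sum\e^k\Phi_k$ be the generating functions
of $\mu(\e)$. Write the harmonic term in (\ref{u}) as $h(\hbar x)$, and put
$y=\hbar\theta$. The boundary conditions $u=Eu=0$ become
\begin{align}
 h(Ry)&=-R^2-R^{2-n}\Psi(y/R),\label{bc1}\\
 (Eh)(Ry)&=-2R^2+R^{2-n}\big((E+n-2)\Psi\big)(y/R),\label{bc2}
\end{align}
on the quadric $q(y)=\hbar^2$. We read these equations in the ring
$$\mathcal S=\CC[[y,\e]]/(q-\hbar^2).$$
The unknowns are $R\in\mathcal S$, with constant term $1$, and a series
$h\in\CC[[y,\e]]$, harmonic in $y$. In our coordinates, with $q=\hbar^2$
substituted in $R$, we expand them as
$$R=\sum_k\e^kR_k(\tau,\sigma),\qquad
h=\sum_{k,m}\e^kq^mh_{k,m}(\tau,\sigma).$$
The coefficients lie in $\CC[\sigma]((\tau))$. Define $\Psi_{k,m}$ in the same
way.

\medskip
\noindent{\bf Claim 1:} Equations (\ref{bc1}), (\ref{bc2}) have a unique such
solution. Under the assumption (\ref{P}), all $R_k$ and $h_{k,m}$ are algebraic
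functions of $(\tau,\sigma)$.

\medskip
By a \emph{period} of an algebraic differential in $\tau$ we mean the integral of
any branch along a closed contour on which that branch returns to its initial
value. It is a holomorphic function of $\sigma$ near a generic point.

\medskip
\noindent{\bf Claim 2:} For all $j\ge1$ and $k\ge0$, every period $\Pi(\sigma)$
of either differential
\begin{equation}\label{forms}
 \tau^{-\lambda-1}h_{k,0}\,d\tau,\qquad
 \tau^{-\lambda-1}\Phi_0(\tau\xi(\sigma))^{1-j/\nu}d\tau
\end{equation}
satisfies $\Delta_\sigma^j\Pi=0$.

\medskip
The claims are proved at the end of the section. Granting them, we reach a
contradiction in each case.

\medskip
\noindent{\it Case (i).} Let $\mu_0=\sum m_i\delta_{a_i}$. Take $j=n$ and
$t=1/\tau$. The second differential in (\ref{forms}) becomes $-dt/f$, where
$$f=\sum m_i(t-2a_i\cdot\xi)^{-\nu}.$$
Every choice of signs of the terms gives a branch of $f$.

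Choose a line through two nodes, and rotate it to be parallel to $e_1$. Let the
nodes on it be $a+x_ie_1$, where $x_1>\dots>x_r$ and $r\ge2$. For a node $a'$ off
the line, $(a'-a)\cdot\xi(\sigma)$ does not vanish identically on
$\{\sigma_1=0\}$, because $a'-a$ is real and not parallel to $e_1$. Put
$t=2a\cdot\xi+2\sigma_1T$. Near a generic point of $\{\sigma_1=0\}$ we obtain
$$f=(2\sigma_1)^{-\nu}\big(g(T)+O(\sigma_1^\nu)\big),\qquad
g(T)=\sum_{i=1}^r\pm|m_i|(T-x_i)^{-\nu}.$$

Some branch of $g$ has a simple zero $T_0\in\CC$. To see this, put
$Z=1/(T-x_1)$ and $d_i=x_1-x_i$. One branch of $(T-x_1)^\nu g$ is
$$|m_1|-\sum_{i=2}^r|m_i|(1+d_iZ)^{-\nu}.$$
On $-1/d_r<Z<\infty$ it increases from $-\infty$ to $|m_1|$, with positive
derivative. Its zero gives a finite $T_0$, unless
$|m_1|=|m_2|+\dots+|m_r|$. The same argument applies from the other end of the
line. Both attempts fail only if $r=2$ and $|m_1|=|m_2|$. In that case
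$1+d_2Z=e^{2\pi i/n}$ gives a simple zero on one of the branches.

For small $\sigma_1$, a simple zero of $f$ lies near $T=T_0$. The residue of
$dt/f$ there is a convergent Puiseux series
$$(2\sigma_1)^{\nu+1}\big(1/g'(T_0)+O(\sigma_1^{1/2})\big),$$
with coefficients holomorphic in the remaining variables. Applying
$\Delta_\sigma^n$ gives a series whose leading term is a nonzero multiple of
$\sigma_1^{\nu+1-2n}$, since $\nu+1\notin\mathbb Z$. This contradicts Claim~2.

\medskip
\noindent{\it Case (ii).} Here $R_0=1$, and the terms of order $\e^0$ in $h$ and
$\Psi$ are constant. Let $k\ge1$ be the first index for which $b$ is a node of
$\mu_k$. Let $H$, of degree $M\ge0$, be the top homogeneous part of its polynomial
at $b$. Put $s=1-2\tau b\cdot\xi$. Let $\mathcal O$ be the ring of holomorphic
germs in $(\tau,\sigma)$ at a generic point of $\{s=0\}$, and put
$$\mathcal N=\mathcal O+s^{1/2}\mathcal O[1/s].$$
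Both $\mathcal O$ and $\mathcal N$ are $\mathcal O$-modules, closed under
differentiation and under integration in $\tau$.

Continue the finitely many coefficients that we need along one path in the
$\tau$-plane, to a neighborhood of this point. All $\Psi_{i,m}$ lie in
$\mathcal N$, and they lie in $\mathcal O$ if $i<k$. The coefficients of $\e^i$
in (\ref{bc1}) and (\ref{bc2}) have the form
$$h_{i,0}=-\Psi_{i,0}+\cdots,\qquad
2nR_i=(E+n-2)\Psi_{i,0}-Eh_{i,0}+\cdots.$$
The omitted terms are products of derivatives of $R_l,h_{l,m},\Psi_{l,m}$, with
coefficients in $\mathcal O$. In each product the indices satisfy $1\le l<i$ and
add up to at most $i$. By induction and (\ref{transport}), $R_i$ and $h_{i,m}$
lie in $\mathcal O$ for $i<k$, and in $\mathcal N$ for $i<2k$. Moreover,
$h_{k,0}\equiv-\Psi_{k,0}$ and $nR_k\equiv\Phi_k$ modulo $\mathcal O$, where
$\Phi_k$ is restricted to the cone.

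At order $2k$, only products of two factors of index $k$ can lie outside
$\mathcal N$. So (\ref{bc1}) gives, modulo $\mathcal N$,
$$h_{2k,0}\equiv-R_kEh_{k,0}-nR_k^2+R_k(E+n-2)\Psi_{k,0}\equiv\frac{\Phi_k^2}n.$$
By (\ref{term}), with $p=n+2M$,
$$h_{2k,0}\equiv\sum_{i=1}^pA_i(\sigma)s^{-i},\qquad
A_p=c\,\frac{H(\xi)^2}{(b\cdot\xi)^{2M}},\quad c\ne0.$$
Integrate $\tau^{-\lambda-1}h_{2k,0}\,d\tau$ twice around $s=0$. The terms in
$\mathcal N$ contribute nothing, and the period is
$$\Pi=(2b\cdot\xi)^\lambda\sum_{i=1}^pc_i(\lambda)A_i,\qquad
c_i(\lambda)=2\oint_{|z-1|=1/2}\frac{z^{-\lambda-1}dz}{(1-z)^i}.$$
Each $c_i$ is a polynomial of degree exactly $i-1$.

Write the component of $y$ orthogonal to $b$ as $\rho\omega$, where $\omega$ lies
on the complexified unit sphere of $b^\perp$. On the cone,
$b\cdot y=\pm i|b|\rho$, and $\omega$ can replace $\sigma$ as a local coordinate.
Apply (\ref{GJMS}) to $F=\rho^\lambda\sum c_i(\lambda)A_i(\omega)$, computing
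$\Delta$ in polar coordinates on $b^\perp$. Claim~2 then says that
$\sum c_i(\lambda)A_i$ is annihilated by
$$L_j=\prod_{l=0}^{j-1}\big(\Delta_\omega+(\lambda-2l)(\lambda-2l+n-3)\big).$$
The function $A_p$ is a linear combination of these sums for $j=1,\dots,p$. Hence
$L_1\cdots L_pA_p=0$.

On the other hand, $A_p$ is a polynomial in $\omega$. It is nonzero because $q$
does not divide $H$. So it is a finite sum of spherical harmonics, whose
eigenvalues are integers. Each constant in $L_j$ is a product of two elements of
$\frac12+\mathbb Z$, and is not an integer. Thus $L_1\cdots L_pA_p\ne0$, a
contradiction.

\medskip
\noindent{\it Case (iii).} After multiplying $H$ by a constant, we have
$\Phi_0=1+H$. Let $M=\deg H$. Since $H$ is real, we can write
$\nabla H\cdot\nabla H=q^\kappa G$, with $\kappa\ge0$ and $G$ not divisible by $q$.
Take $j=\kappa+1$ and $\alpha=\lambda/M$. The substitution $x=\tau^MH(\xi)$ turns
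the second differential in (\ref{forms}) into
$$M^{-1}H(\xi)^\alpha\,x^{-\alpha-1}(1+x)^{1-j/\nu}dx.$$
The Pochhammer contour about $0$ and $-1$ lifts to a closed contour in $\tau$. By
\cite[\S12.43]{WW}, the period along it is a nonzero multiple of
$$\frac{H(\xi)^\alpha}
{\Gamma(1+\alpha)\,\Gamma(j/\nu-1)\,\Gamma(2-\alpha-j/\nu)}.$$
In lowest terms, $\alpha$ has even denominator and $j/\nu$ has odd denominator.
Also $0<j/\nu\ne1$. So the three Gamma factors are finite. Claim~2 and
(\ref{GJMS}) now give $\Delta^jH^\alpha=0$ on the cone.

However, $\Delta H^\alpha=\alpha(\alpha-1)q^\kappa GH^{\alpha-2}$, and
$GH^{\alpha-2}$ is homogeneous of degree $-\nu-\kappa$. By (\ref{comm}), on the cone,
$$\Delta^jH^\alpha=\alpha(\alpha-1)\,4^\kappa\kappa!\,(-\kappa)_\kappa\,
GH^{\alpha-2}\not\equiv0.$$

\medskip
\noindent{\it Case (iv).} Now $\sigma$ is a single variable, and
$$\Phi_0(\tau\xi(\sigma))=\sum_{k=0}^MY_k(\sigma)\tau^k,\qquad
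Y_0=1,\quad Y_M\ne0,\quad M\ge1.$$
The top homogeneous part of $\Phi_0$ has $2M$ zeros on the projective conic $q=0$.
Complex conjugation permutes them without fixed points. So after a rotation, $Y_M$
vanishes at $\sigma=0$ to an order $d$ with $1\le d\le M$. Put
$$\beta=\max_{k<M,\ Y_k\ne0}\frac{d-\operatorname{ord}_0Y_k}{M-k}\ \ge\ \frac dM>0,
\qquad \tau=\sigma^{-\beta}x.$$
Then $\Phi_0=\sigma^{d-\beta M}(p(x)+o(1))$ as $\sigma\to0$, where $p$ is a
polynomial of degree $M$ with at least two terms. The polynomial $F=x^3p^2$ has odd
degree and at least two distinct zeros.

Let $m$ be a positive odd integer, and take $j=3(m+1)/2$, so that
$\lambda=3m/2+1$. Let $C$ be a closed contour on the Riemann surface of $\sqrt F$,
avoiding infinity and the zeros of $F$. It gives a period with a convergent Puiseux
expansion
\begin{equation}\label{zoom}
 \Pi(\sigma)=\sigma^{\beta+mA}\Big(\oint_CF^{-m/2}\frac{dx}{x^2}+o(1)\Big),
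 \qquad A=\beta\Big(M+\frac32\Big)-d.
\end{equation}

We choose $C$ so that the integral is nonzero for all large odd $m$. Having two
distinct zeros, $F$ has a critical point $x_*$ with $c=F(x_*)\ne0$. Take a ray from
$c$ which avoids the other critical values and makes an acute angle with the
direction of $c$. Two distinct inverse branches $x_1(F)$, $x_2(F)$ along the ray
start at $x_*$. Together they form a path from infinity to infinity. Since $\deg F$
is odd, the surface of $\sqrt F$ has a single point at infinity, so this path lifts
to a closed contour. The differential is holomorphic at that point, and we can push
the contour off it. Up to sign, the integral equals
$$\int_c^\infty F^{-m/2}\,d\Big(\frac1{x_1(F)}-\frac1{x_2(F)}\Big).$$
The expression in parentheses is asymptotic to $a(F-c)^r$ at $F=c$, with $a\ne0$ and
$r>0$. By Watson's lemma, the integral is asymptotic to a nonzero multiple of
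$c^{-m/2}m^{-r}$, as required.

By Claim~2, $\Pi$ is a polynomial of degree at most $2j-1=3m+2$. So for every large
odd $m$, the exponent $\beta+mA$ in (\ref{zoom}) is an integer not exceeding $3m+2$.
It follows that $A\le3$, and that $2A$ and $A+\beta$ are integers. Then $2\beta$ and
$(2M+3)\beta=2A+2d$ are integers, so $\beta$ is an integer. Hence $A$ is an integer,
which forces $\beta$ to be even. Thus $\beta\ge2$ and $A\ge2M+3-d>3$. This
contradiction proves the theorem.
\end{proof}

We now supply the two missing proofs.

\begin{proof}[Proof of Claim 1]
Give $\e$ weight $1$ and each $y_i$ weight $\gamma$, so that $q-\hbar^2$ is
homogeneous. Every element of $\mathcal S$ has exactly one representative harmonic
in $y$. In weight zero, the equations hold with $R=1$ and $h=-\nu/(\nu-1)$. For the
components of weight $i>0$ they read
$$h^{[i]}=-\Psi^{[i]}+\cdots,\qquad 2nR^{[i]}=(E+n-2)\Psi^{[i]}-Eh^{[i]}+\cdots,$$
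where the dots involve only components of smaller weight. This gives existence and
uniqueness.

Substituting $y=\hbar\theta$ makes $R$ a series in $\e$ with coefficients polynomial
in $\theta$. Truncations of $R$ and $h$ satisfy the boundary conditions
$u=\nabla u=0$ to arbitrarily high order in $\e$. By Green's formula, $R$ satisfies
(\ref{mom}) as a formal series. Those equations determine the coefficients of $R$
successively, as one sees by taking $f$ homogeneous. So $R$ is the Taylor series of
the radial function of $\Omega(\e)$. By (\ref{P}),
\begin{equation}\label{PS}
 \hbar^DP(Ry/\hbar;\e)=0\quad\text{in }\mathcal S.
\end{equation}

Let $\mathcal A\subset\CC(\sigma)((\tau))$ be the field of elements algebraic over
$\CC(\sigma,\tau)$, and let $\mathcal L=\mathcal A((\e))$. A nonzero homogeneous
polynomial does not vanish on $q=\hbar^2$. So (\ref{PS}) is a nontrivial polynomial
equation for $R$ over $\mathcal A[[\e]]$. Divide it by the highest possible power of
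$\e$ and set $\e=0$. This shows that $R_0\in\mathcal A$. Repeating the argument for
$(R-R_0)/\e$, and so on, we find that all $R_k\in\mathcal A$.

The $\Psi_{k,m}$ are algebraic, so $h(Ry)$ and $(Eh)(Ry)$ lie in $\mathcal L$. The
field $\mathcal L$ is closed under differentiation in $\tau$ and $\sigma$. The
derivatives of $Ry$ in these $n-1$ variables, which we call tangent vectors, form
together with $y$ a basis of $\mathcal L^n$. Hence $(\nabla h)(Ry)\in\mathcal L^n$.
The normal vector $R\theta-\nabla_\theta R$ has square
$$R^2-(ER)^2+\hbar^2\,\nabla_yR\cdot\nabla_yR,$$
a unit of $\mathcal S$. So a symmetric matrix of trace zero is determined, by linear
algebra over $\mathcal L$, by its action on the tangent vectors. Apply this to the
Hessians of $h$ and of its derivatives. By induction,
$(\p^\alpha h)(Ry)\in\mathcal L$ for every $\alpha$.

The operator $\tau\p_q$ is differentiation in a constant direction, and it commutes
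with multiplication by $\tau$. Therefore
$(\p_q^mh)(R\tau,\sigma,R^2\hbar^2)\in\mathcal A[[\e]]$ for all $m$. Its coefficient
of $\e^k$ is $m!\,h_{k,m}(R_0\tau,\sigma)$, plus a polynomial in $\tau$, the $R_i$,
and derivatives of the $h_{i,l}$ with $i<k$, evaluated at $(R_0\tau,\sigma)$. Since
$R_0=1+O(\tau)$ is algebraic, the substitution $\tau\mapsto R_0\tau$ has an algebraic
inverse. Induction on $k$ gives $h_{k,m}\in\mathcal A$.
\end{proof}

\begin{proof}[Proof of Claim 2]
By Claim~1, the functions $\tau^{1/2},h_{k,0},\dots,h_{k,j}$ have finitely many
branches. Displace the contour slightly to avoid their singularities, and traverse
it enough times for all of them to return to their initial values. This multiplies
$\Pi$ by a positive integer. Put
$$I_m(\sigma)=\oint\tau^{2m-\lambda-1}h_{k,m}\,d\tau.$$
Multiplying (\ref{transport}) by $\tau^{2m+1-\lambda}$ and integrating by parts, we get
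$$4(m+1)(j-m-1)I_{m+1}=-\Delta_\sigma I_m,\qquad0\le m<j.$$
The left side vanishes for $m=j-1$. Hence $\Delta_\sigma^jI_0=0$, which settles the
first differential.

For the second, set $\e=0$, fix $\sigma$, and restrict all functions to the line
$\CC\xi(\sigma)$, dropping the subscripts $0$. Put $z=\tau/R$ and $w=R\tau=R^2z$, and
regard $R$ as a function of $z$. Equations (\ref{bc1}) and (\ref{bc2}) become
$$h(w)=-R^2-R^{2-n}\Psi(z),\qquad
wh'(w)=-2R^2+R^{2-n}\big(z\Psi'+(n-2)\Psi\big).$$
Differentiate the first equation and use the second. The result is
$$(1+zR'/R)\big(wh'(w)+R^{2-n}z\Psi'(z)\big)=0.$$
The first factor is $1$ at $z=0$, so the second factor vanishes. It follows that
$$R^n=\Phi(z),\qquad w=z\Phi^{1/\nu},\qquad w^\nu h'(w)=-z^\nu\Psi'(z).$$
Also $d(z^\nu\Psi')=z^{\nu-1}d\Phi$. Three integrations by parts give, modulo
differentials of algebraic functions,
\begin{align*}
 w^{-\lambda-1}h(w)\,dw
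 &\equiv-\frac1\lambda\,z^\nu\Psi'\,w^{-j-1}dw
 \equiv-\frac1{\lambda j}\,z^{-\lambda}\Phi^{-j/\nu}d\Phi\\
 &\equiv\frac{\nu}{j(j-\nu)}\,z^{-\lambda-1}\Phi^{1-j/\nu}dz .
\end{align*}
These identities persist under analytic continuation. So every period of the second
differential in (\ref{forms}) is a constant multiple of a period of the first, with
$k=0$.
\end{proof}

\section{Laplacian growth in $\RR^n$}\label{sec:LG}

In Laplacian growth, fluid enters a domain at points $a_i$ with rates $m_i|B|$,
negative rates being sinks. The boundary moves with the gradient of the corresponding
combination of Green's functions. By Richardson's theorem \cite{Rich}, whose
$n$-dimensional form is recalled in \cite[Section 4]{EL}, a quadrature domain with
datum $\mu$ evolves through quadrature domains with data
$$\mu+t\mu_*,\qquad\mu_*=\sum m_i\delta_{a_i}.$$
In the plane these domains have uniformly bounded degree. The solution in $\RR^4$
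found in \cite{EL} does not share this property. In odd dimensions, among solutions
which expand forever and become starlike, only the trivial one does.

\begin{thm}\label{LG}
Let $n\ge3$ be odd, let $\mu$ be any datum, and let $\sum m_i=1$. Suppose that $\mu$
and $\mu_*$ are not multiples of one and the same point mass. There is $t_0$ such that
$\mu+t\mu_*$ has a starlike quadrature domain $\Omega_t$ for all $t\ge t_0$. For each
$D$, only finitely many of these domains have degree at most $D$. In particular, all
but countably many are non-algebraic.

If $\mu_*=\delta_0$ and $\mu$ is the datum of a starlike domain, one can take $t_0=0$.
\end{thm}

\begin{proof}
Put $\e=t^{-1/n}$. The rescaled domain $\e\Omega_t$ should have the datum
$(\mu_*+\e^n\mu)^\e$. By Lemma~\ref{IFT}, it exists for $|\e|\le\e_0$, and all the
$G_D$ are analytic there. So it is enough to show that the degree tends to infinity
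as $t\to\infty$.

If there are two or more sources, this is case (i) of Theorem~\ref{arcs}. Otherwise,
translate the source to the origin; for large $t$ this preserves starlikeness. If
$\mu$ has a nonzero node, we are in case (ii). In the remaining case,
$\mu(f)=\sum_{k=0}^M(H_k(\p)f)(0)$, with $H_k$ homogeneous of degree $k$, $M\ge1$ and
$H_M\ne0$. Change the parameter to $t=\e^{-nM}$ and put $\hbar=\e^{M+n}$. The rescaled
datum is $\mu(\e)^\hbar$, where
$$\mu(\e)(f)=f(0)+\sum_{k=0}^M\e^{n(M-k)}(H_k(\p)f)(0).$$
This is case (iii).

For the last assertion, it suffices to show that a starlike $\Omega_t$ exists for
every $t>0$. Then $G_D$ is analytic on $[0,\infty)$, by Lemma~\ref{IFT} and uniqueness.
That injection preserves starlikeness goes back to DiBenedetto and Friedman \cite{DF};
we include the argument.

The domain $\Omega_0$ is star-shaped about every point of some ball $\rho B$. Put
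$g=\chi_{\Omega_0}+t\rho^{-n}\chi_{\rho B}$. The obstacle problem has a compactly
supported solution $v\ge0$ of class $C^1$ with
$$\Delta v=\chi_{\Omega_t}-g,\qquad\Omega_t=\{v>0\}\supset\Omega_0$$
(see \cite{GS}). Since $v$ is superharmonic in $\Omega_0$, Hopf's lemma gives
$\overline\Omega_0\subset\Omega_t$. For $e\in\rho B$, the function
$2v-(x-e)\cdot\nabla v$ vanishes on $\p\Omega_t$. Its Laplacian in $\Omega_t$ is the
distribution $(x-e)\cdot\nabla g\le0$, so it is nonnegative. Thus
$r^{-2}v(e+r\theta)$ is nonincreasing in $r$, and $\Omega_t$ is star-shaped about
every $e\in\rho B$. In particular $\p\Omega_t$ is Lipschitz. A Lipschitz free boundary
in the obstacle problem is analytic \cite{Caf,KN}. Hence $\Omega_t$ is starlike, and
Green's formula shows that its datum is $\mu+t\delta_0$.
\end{proof}

\section{Concluding remarks}

{\bf 1.} The lima\c con $\{w+\sigma w^2:|w|<1\}$, rotated into $\RR^4$, is a quadrature
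domain of degree $4$ with one node of order two \cite{Karp}. It tends to the ball as
$\sigma\to0$. So Theorem~\ref{main}(b) has no analogue in $\RR^4$.

{\bf 2.} It matters that the data are real. Suppose that $\Psi$ is a polynomial in the
null coordinate $\tau$ alone. Every function of $\tau$ is harmonic, so the computation
in the proof of Claim~2 solves (\ref{bc1}) and (\ref{bc2}) exactly. The solution is the
complex algebraic hypersurface $R^n=\Phi(y/R)$. A proof of Conjecture~\ref{conj} must
exclude these solutions at some point.

{\bf 3.} Our argument needs a bound on the degree in order to pass to the limit on the
cone. We do not know whether $\delta$ in Theorem~\ref{main} can be chosen independently
of $D$. Nor do we know whether the countable exceptional set in Theorem~\ref{LG} can
contain a domain other than a ball. We have also not extended Theorem~\ref{main}(b) to
odd $n\ge5$, or to several nodes carrying derivatives. Such data are covered only
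along the half-lines of Theorem~\ref{LG} and the families of Theorem~\ref{arcs}.

\end{document}
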